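# Short proofs of the Lieb–Seiringer equivalences and of the BMV theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lieb and Seiringer proved that three forms of the Bessis–Moussa–Villani (BMV) conjecture are equivalent. We obtain their one difficult implication by taking $\log\det$ of a product of two matrices. This removes all the combinatorics from the proof. In an independent supplement, we give a one-page proof that the equivalent statements are true.

## 1. The theorem, earlier proofs, and what is new

All matrices are complex and $n\times n$. Scalars are identified with multiples of the identity, and $\|\cdot\|$ is the operator norm. Call $f$ a *Laplace transform* if
$$f(\lambda)=\int e^{-\lambda s}\,d\mu(s)\qquad(\lambda\ge0)$$
for a positive measure $\mu$ on $[0,\infty)$. Remark 2 covers negative $\lambda$.

**Theorem 1 (Lieb–Seiringer [5]).** *For each fixed $n$, the following are equivalent.*

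- **(i)** *For all $A,B\ge0$ and $m\in\mathbb N$, the polynomial $\lambda\mapsto\operatorname{Tr}(A+\lambda B)^m$ has nonnegative coefficients.*
- **(ii)** *For all Hermitian $A$ and all $B\ge0$, the function $\lambda\mapsto\operatorname{Tr}e^{A-\lambda B}$ is a Laplace transform.*
- **(iii)** *For all $A>0$, $B\ge0$ and real $p\ge0$, the function $\lambda\mapsto\operatorname{Tr}(A+\lambda B)^{-p}$ is a Laplace transform.*

Statement (ii) is the conjecture of Bessis, Moussa and Villani [1].

**Earlier proofs.** The difficulty lies in (iii)⇒(i). The simplest earlier proof I know is the original one. It rests on an identity between derivatives of negative and positive powers [5, Lemma 1]. To prove that identity, one expands two $r$-th derivatives into noncommutative words by induction, rewrites both expansions as sums over symmetric groups, and compares them by a cyclic counting argument. Recent treatments obtain the identity by counting marked words (Păunescu, Rădulescu and Thom [6]) or through B-splines (Rey-Bellet [8]).

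Alternatively, one can prove that all three statements are true. Stahl [9] proved (ii) using Riemann surfaces, and Eremenko [3] simplified his argument. Heinävaara's tracial joint spectral measure [4] gives all three statements. So does the planar measure of Dinh, Le and Vuong [2], which is the simplest such construction I know. These arguments are all considerably harder than [5].

**What is new.**

1. Section 2 is a complete proof of Theorem 1. The implication (iii)⇒(i) is read off from the factorization
$$1-xA-yB=(1-yB)\bigl(1-x(1-yB)^{-1}A\bigr).\tag{1}$$
It needs no formulas for derivatives of matrix powers, no induction and no counting. The substitution $(A,B)\mapsto(A^{-1},A^{-1/2}BA^{-1/2})$ and the two easy implications come from [5]. The series for $\log\det$ is classical, and its relation to (i) is known; compare [7, §7.3]. The new step is to use (1) to show that the same series also generates the functions in (iii).

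2. Section 3, which is not needed for Theorem 1, proves (ii) by a shorter route than [2]. Its relation to earlier work is described there.

## 2. Proof of Theorem 1

As in [5], we use **Bernstein's theorem** [11, Ch. IV, §12]: a smooth function $f$ on $[0,\infty)$ is a Laplace transform if and only if $(-1)^rf^{(r)}(\lambda)\ge0$ for all integers $r\ge0$ and all $\lambda\ge0$.

### (iii)⇒(i)

By continuity we may assume $A>0$. For small $y$, put $M(y)=(1-yB)^{-1}A$. Then
$$A^{1/2}M(y)A^{-1/2}=\bigl(A^{-1}-y\,A^{-1/2}BA^{-1/2}\bigr)^{-1}.$$
Hence (iii), with $\lambda=-y$, shows that $\operatorname{Tr}M(y)^p$ has nonnegative Taylor coefficients at $y=0$ for $p=1,2,\dots$.

Apply $-\log\det$ to (1) and use $-\log\det(1-Z)=\sum_{m\ge1}\frac1m\operatorname{Tr}Z^m$. This gives
$$\sum_{m\ge1}\frac1m\operatorname{Tr}(xA+yB)^m
=\sum_{r\ge1}\frac{y^r}{r}\operatorname{Tr}B^r+\sum_{p\ge1}\frac{x^p}{p}\operatorname{Tr}M(y)^p.\tag{2}$$
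Here $x,y$ are real with $|x|\,\|A\|+|y|\,\|B\|<1$, so the determinants are positive and both sides converge absolutely as power series in $x,y$.

Every coefficient on the right is nonnegative. The part of degree $m$ on the left is $\frac1m\operatorname{Tr}(xA+yB)^m$. This proves (i).

### (i)⇒(ii)

Let $f(\lambda)=\operatorname{Tr}e^{A-\lambda B}$. Fix $\lambda\ge0$ and choose $c\in\mathbb R$ with $C=A-\lambda B+c\ge0$. Then
$$f(\lambda-y)=e^{-c}\sum_{m\ge0}\frac1{m!}\operatorname{Tr}(C+yB)^m,$$
locally uniformly in $y\in\mathbb C$. By (i), the coefficient of $y^r$, which is $(-1)^rf^{(r)}(\lambda)/r!$, is nonnegative. Bernstein's theorem gives (ii).

### (ii)⇒(iii)

For $p=0$, take the measure $n\delta_0$. For $p>0$, the spectral theorem gives
$$\operatorname{Tr}(A+\lambda B)^{-p}=\frac1{\Gamma(p)}\int_0^\infty t^{p-1}\operatorname{Tr}e^{-tA-\lambda tB}\,dt\qquad(\lambda\ge0).$$
By (ii), the integrand is a Laplace transform in $\lambda$. Its $r$-th forward difference with step $h>0$ therefore has sign $(-1)^r$, and the same holds for the integral. Divide by $h^r$, let $h\downarrow0$, and apply Bernstein's theorem to the smooth function on the left. ∎

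**Remark 1.** Comparing the coefficients of $x^py^r$ in (2) recovers [5, Lemma 1]. The factor $p/(p+r)$ found there by counting is the ratio of two coefficients of the logarithmic series.

**Remark 2.** The representations extend automatically to negative $\lambda$. Monotone convergence gives $\int s^r\,d\mu=(-1)^rf^{(r)}(0)$. Summing the Taylor series then gives $f(\lambda)=\int e^{-\lambda s}d\mu(s)$ for every negative $\lambda$ in the disc of convergence. This covers all real $\lambda$ in (ii), and all $\lambda$ with $A+\lambda B>0$ in (iii).

## 3. Supplement: the three statements are true

**Theorem 2 (Stahl [9]).** *Let $A,B$ be Hermitian, and let $I=[\beta_-,\beta_+]$ contain the spectrum of $B$. There is a finite positive measure $\mu$ on $I$ such that*
$$\operatorname{Tr}e^{A+tB}=\int_I e^{ts}\,d\mu(s)\qquad(t\in\mathbb C).$$

For $B\ge0$, take $I=[0,\|B\|]$ and $t=-\lambda$. This gives (ii), and Theorem 1 then gives (i) and (iii).

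The function $m$ below, a sum of selected roots of a matrix pencil, is due to Dinh, Le and Vuong [2, Lemma 3.2]. It is closely related to Heinävaara's density [4]. Its evaluation on the real axis by Sylvester's law of inertia is used in [6]. We prove all the properties of $m$ that we need.

The step that is new, to my knowledge, is identity (5), which identifies an average of $m$ with the Laplace integral of $\operatorname{Tr}e^{A+tB}$. It makes several steps of [2] unnecessary: computing the boundary density, identifying the atoms, excluding a singular continuous part, and constructing a planar measure. It also avoids the distribution theory of [4, 6].

We use the **Herglotz representation theorem**, combined with Stieltjes inversion [10, §3.4], in the following form.

> Let $G$ be holomorphic on $\Omega=\mathbb C\setminus I$ and real on $\mathbb R\setminus I$. Suppose that $\operatorname{Im}G(z)\le0$ for $\operatorname{Im}z>0$, and that $|G(z)|\le \mathrm{const}/\operatorname{dist}(z,I)$. Then $G(z)=\int_I(z-s)^{-1}d\mu(s)$ on $\Omega$, for a finite positive measure $\mu$.

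*Proof of Theorem 2.*

**Step 1: the measure.** For $u\in\mathbb R\setminus\operatorname{spec}A$ and $z\in\Omega$, the polynomial
$$P(t)=\det\bigl(A-u-t(z-B)\bigr)$$
has degree $n$, and $P(0)\ne0$. Let $t$ be a root, and let $v$ be a unit vector with $(A-u)v=t(z-B)v$. Taking the inner product with $v$ gives
$$t=\frac{\xi}{z-\beta},\qquad \xi=\langle v,(A-u)v\rangle\in\mathbb R\setminus\{0\},\qquad \beta=\langle v,Bv\rangle\in I.\tag{3}$$
Let $m(u,z)$ be the sum, with multiplicity, of the roots for which $\xi>0$.

We check that $m$ is well defined and holomorphic in $z$. The set $\Omega$ is the union of the four half-planes
$$\operatorname{Im}z>0,\qquad \operatorname{Im}z<0,\qquad \operatorname{Re}z>\beta_+,\qquad \operatorname{Re}z<\beta_-.$$
On each of them, all the numbers $1/(z-\beta)$ with $\beta\in I$ lie in one open half-plane $H$: the lower, upper, right or left one, respectively. By (3), a root lies in $H$ if $\xi>0$ and in $-H$ if $\xi<0$. So the sign of $\xi$ does not depend on the choice of $v$, and no root meets $\partial H$. By continuity of the roots, locally in $(u,z)$ we have
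$$m(u,z)=\frac1{2\pi i}\oint_\gamma t\,\frac{P'(t)}{P(t)}\,dt,$$
where $\gamma$ is a fixed circle in $H$ enclosing the roots in $H$. Thus $m$ is jointly continuous, and holomorphic in $z$.

Formula (3) also shows that:

- $m$ is real for real $z$, and $\operatorname{Im}m\le0$ for $\operatorname{Im}z>0$;
- $|m(u,z)|\le n(\|A\|+|u|)/\operatorname{dist}(z,I)$;
- $m(u,z)=0$ for $u>\|A\|$.

Hence $G(z)=\int_{\mathbb R}e^u\,m(u,z)\,du$ satisfies the hypotheses of the Herglotz theorem. So there is a finite positive measure $\mu$ on $I$ such that, for real $z>\beta_+$,
$$G(z)=\int_I\frac{d\mu(s)}{z-s}=\int_0^\infty e^{-tz}\int_Ie^{ts}\,d\mu(s)\,dt.\tag{4}$$

**Step 2: computing $G$.** Let $z>\beta_+$, and write $N(Y)$ for the number of positive eigenvalues of a Hermitian matrix $Y$. The roots of $P$ are the eigenvalues of
$$K=(z-B)^{-1/2}(A-u)(z-B)^{-1/2},$$
and $m(u,z)$ is the sum of the positive ones. By Sylvester's law of inertia,
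$$m(u,z)=\int_0^\infty N(K-t)\,dt=\int_0^\infty N(A+tB-tz-u)\,dt.$$
For every Hermitian $Y$, diagonalization gives $\int_{\mathbb R}e^uN(Y-u)\,du=\operatorname{Tr}e^Y$. Tonelli's theorem therefore yields
$$G(z)=\int_0^\infty e^{-tz}\operatorname{Tr}e^{A+tB}\,dt.\tag{5}$$

Compare (4) and (5). By uniqueness of the Laplace transform, $\operatorname{Tr}e^{A+tB}=\int_Ie^{ts}d\mu(s)$ for $t\ge0$. Both sides are entire in $t$, so they agree on $\mathbb C$. ∎
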